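\documentclass[11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

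\title[A sharp bound for Bertini's theorem]{A sharp bound for Bertini's theorem\\ on hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $p>N:=((d-1)^{n+1}+(-1)^n)/d$, every regular point of a hypersurface of degree $d\geq 3$ in $\bbP^n$, $n\geq 2$, is smooth. In particular, Bertini's theorem on variable singular points holds for all linear systems of degree $d$ on $\bbP^n$. The bound is attained whenever $N$ is prime. Moreover, for fixed $n$ and $d\to\infty$, Bertini's theorem fails in every characteristic $p\leq(1-o(1))N$.

For $d\geq 5$, we classify the regular non-smooth hypersurfaces in the extremal characteristic $p=N$: they are twisted forms of the Klein hypersurface. As an application, the largest characteristic in which generic smoothness fails for fibrations in cubic (resp.\ quartic) threefolds is $11$ (resp.\ $61$).
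\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is an arbitrary field of characteristic $p>0$, and $k$ is an algebraically closed one. A \emph{hypersurface} of degree $d$ in $\bbP^n_K$ is the zero scheme $X$ of any non-zero form of degree $d$. For a point $x\in X$, we have the implication
\begin{equation}\label{eq:implication}
X \text{ is smooth over } K \text{ at } x\quad\Longrightarrow\quad \mathcal{O}_{X,x}\text{ is regular}.
\end{equation}
Over imperfect fields, the converse can fail. This is why the general member of a linear system may have singular points outside the base locus, as Zariski explained in \cite{Zariski}. We call $p$ \emph{bad for $(n,d)$} if the converse of \eqref{eq:implication} fails for some $K$, $X$ and $x$. The problem we address is to find the optimal bound for the bad primes.

For plane curves, Tate's theorem on genus change \cite{Tate} gives $p\leq d^2-3d+3$. Curves attaining Tate's bound, among them the Klein quartic in characteristic $7$, were studied by St\"ohr \cite{Stoehr}. Regular del Pezzo surfaces are smooth for $p>7$ by \cite[Proposition 5.2]{BernasconiTanaka}, and Martin and Stadlmayr \cite{MartinStadlmayr} proved that this is optimal. In arbitrary dimension, Schr\"oer \cite{Schroeer} showed that $p$ divides the Tjurina number of an isolated regular non-smooth point, so B\'ezout's theorem gives $p\leq (d-1)^n$ for such points if $p\nmid d$. As far as we know, no optimal bound was available for hypersurfaces of dimension at least $3$ and degree at least $3$. We set
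$$
N(n,d):=\frac{(d-1)^{n+1}+(-1)^n}{d}.
$$

\begin{Theorem}[= Theorem \ref{thm:bound}]\label{thm:boundintro}
Let $n\geq 2$ and $d\geq 3$. If $p>N(n,d)$, then every regular point of a hypersurface of degree $d$ in $\bbP^n_K$ is smooth.
\end{Theorem}

Nothing is assumed here about the other points of the hypersurface or about the dimension of its non-smooth locus. The proof compares the vanishing cycles at a regular non-smooth point with the cohomology of a smooth hypersurface.

The bound is sharp in two different senses. For $t\in K^\times$, consider the twisted Klein hypersurface
\begin{equation}\label{eq:Klein}
X_t:=\{t\,x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_n^{d-1}x_0=0\}\subseteq\bbP^n_K.
\end{equation}

\begin{Theorem}[= Proposition \ref{prop:Klein} and Corollary \ref{cor:allprimes}]\label{thm:sharpintro}
Let $n\geq 2$.
\begin{enumerate}
\item If $d\geq 3$, $p\mid N(n,d)$ and $t\notin K^p$, then $X_t$ is regular and not smooth. In particular, if $N(n,d)$ is prime, it is the largest bad prime for $(n,d)$.
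\item For every $\varepsilon>0$ and all $d\geq d_0(n,\varepsilon)$, every prime $p\leq(1-\varepsilon)N(n,d)$ is bad for $(n,d)$.
\end{enumerate}
\end{Theorem}

Some values of $N(n,d)$ are listed in Table \ref{table}. Finally, we determine all regular examples in the extremal characteristic. The main step is to show that they carry a global vector field.

\begin{Theorem}[= Theorem \ref{thm:unique}]\label{thm:uniqueintro}
Let $n\geq 2$, $d\geq 5$ and $p=N(n,d)$, and let $K$ be separably closed. A hypersurface of degree $d$ in $\bbP^n_K$ is regular and not smooth if and only if it is projectively equivalent to $X_t$ for some $t\in K\setminus K^p$.
\end{Theorem}

This is an infinitesimal counterpart of a theorem of Gonz\'alez-Aguilera and Liendo \cite{GL}, who characterized complex Klein hypersurfaces by the existence of an automorphism of large prime order.

\begin{Remark}
Our proof of Theorem \ref{thm:uniqueintro} does not cover $d=3,4$, since the inequality in Proposition \ref{prop:linear} is too weak there. Also, we do not decide which of the primes close to $N(n,d)$ are bad, and it is not known whether $N(n,d)$ is prime infinitely often. Theorem \ref{thm:sharpintro}(2) does not depend on this.
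\end{Remark}

\section{An application: The theorems of Bertini and Sard}

The generic fibre of a morphism between smooth $k$-varieties is regular. If it is smooth, then so is the general fibre, because the image of the non-smooth locus is constructible. This gives the following geometric form of Theorem \ref{thm:boundintro}.

\begin{Corollary}\label{cor:Bertini}
Let $n\geq 2$, $d\geq 3$ and $p>N(n,d)$. Then, the following hold:
\begin{enumerate}
\item The general member of any linear system of hypersurfaces of degree $d$ in $\bbP^n_k$ is smooth outside the base locus.
\item A polynomial $f\in k[x_1,\dots,x_n]$ of degree at most $d$ has finitely many critical values.
\item A dominant morphism of smooth $k$-varieties whose generic fibre is a hypersurface of degree $d$ in $\bbP^n$ has smooth general fibre.
\end{enumerate}
If $p=N(n,d)$, then (1) and (3) fail.
\end{Corollary}

\begin{proof}
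Over the complement of the base locus, the universal member of a linear system is a projective bundle, hence smooth over $k$. So (1) and (3) follow from Theorem \ref{thm:boundintro}. For (2), homogenize $f-t$ in degree $d$ over $k(t)$. For the last claim, let $t$ vary in \eqref{eq:Klein} and use Proposition \ref{prop:Klein}.
\end{proof}

\begin{Example}
We have $N(4,3)=11$ and $N(4,4)=61$. Thus, in characteristic $61$, the fourfold
$$
\{t\,x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_4+x_4^3x_0=0\}\subseteq\bbP^4\times\bbG_m
$$
is smooth, while all of its fibres over $\bbG_m$ are singular Fano threefolds. No such family of quartic threefolds exists in larger characteristic.
\end{Example}

\begin{Remark}
By Corollary \ref{cor:Bertini}(2) and Proposition \ref{prop:monomial}, the least degree of a polynomial in $n$ variables over $\overline{\bbF}_p$ with infinitely many critical values is asymptotic to $p^{1/n}$ as $p\to\infty$.
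\end{Remark}

\section{Preliminaries on regular non-smooth points}

In this section, we show that in large characteristic only one type of singularity has to be considered.

\begin{Notation}\label{not:N}
We fix $d\geq 3$ and write $e:=d-1$ and $N_n:=N(n,d)=e^n-e^{n-1}+\dots+(-1)^n$ for $n\geq 0$. From $N_0=1$ and $N_n=e^n-N_{n-1}$, we get
$$
1\leq N_{n-1}\leq e^{n-1}\leq \tfrac12e^n\leq e^n-e^{n-1}\leq N_n\qquad(n\geq 1).
$$
Moreover, $N_2-d=(d-1)(d-3)\geq 0$. If $d\geq 4$, then $N_{n-1}<N_n$ and $d<N_2$.
\end{Notation}

\begin{Lemma}\label{lem:isolated}
If $p$ is bad for $(1,d)$, then $p\leq d$. If $n\geq 2$ and $p$ is not bad for $(n-1,d)$, then every regular non-smooth point of a hypersurface $X\subseteq\bbP^n_K$ of degree $d$ is a closed isolated point of the non-smooth locus.
\end{Lemma}

\begin{proof}
The first claim holds since an irreducible inseparable polynomial has degree at least $p$.

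If the second claim fails, then $X$ has a regular non-smooth point $\xi$ that is not closed, because generizations of regular points are regular. Write $X=\{f=0\}$ in an affine chart containing $\xi$. Some coordinate, say $x_n$, is transcendental over $K$ at $\xi$. Then, $\xi$ lies on $\{f=0\}\subseteq\bbA^{n-1}_{K(x_n)}$ and has the same local ring there. All partial derivatives of $f$ vanish at $\xi$. Homogenizing $f$ in degree $d$, we see that $p$ is bad for $(n-1,d)$.
\end{proof}

Let $x$ be an isolated singular point of a hypersurface over $k$ with local equation $f$. Its \emph{Tjurina number} $\tau(x)$ is the colength of the ideal $(f,\partial_1f,\dots,\partial_nf)$. If $p\neq 2$ and the Hessian has corank $1$, the splitting lemma gives \'etale coordinates in which
\begin{equation}\label{eq:split}
f=g(z)+y_1^2+\dots+y_{n-1}^2 .
\end{equation}
The order $\nu$ of $g$ does not depend on the choices, and $x$ is said to be \emph{of type $A_{\nu-1}$}. Writing $g=uz^\nu$ and dividing the $y_i$ by $\sqrt u$, we can also arrange that $f=u\cdot(z^\nu+\sum y_i^2)$ for a unit $u$.

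The divisibility of $\tau$ by $p$ in the next proof is due to Schr\"oer \cite{Schroeer}. We repeat the short argument.

\begin{Lemma}\label{lem:Ap}
Assume that $K$ is separably closed, $p\nmid 2d$ and $2p>e^n$. Let $X=\{F=0\}\subseteq\bbP^n_K$ have degree $d$. Then, at most one regular point $x\in X$ is an isolated point of the non-smooth locus. The point $\bar x\in X_{\bar K}$ above such an $x$ is of type $A_{p-1}$ and satisfies $\tau(\bar x)=p$.
\end{Lemma}

\begin{proof}
Since $p\nmid d$, the singular scheme of $X_{\bar K}$ is the base scheme of the linear system spanned by the $\partial_iF$. Its isolated points remain isolated in the intersection of $n$ general members of this system. By B\'ezout's inequality \cite[Section 12.3]{Fulton}, their Tjurina numbers add up to at most $e^n<2p$.

Let $(R,\fm)$ be the local ring of $\bbP^n_K$ at $x$, let $f$ be an affine equation of $X$, and put $A:=R/(f,\partial_1f,\dots,\partial_nf)$. The residue field $L$ of $R$ is purely inseparable over $K$. It is different from $K$, because regular rational points are smooth. Now, $\tau(\bar x)=\dim_KA$ is a multiple of $[L:K]$, hence of $p$. Therefore, $x$ is unique, $\tau(\bar x)=p$, and $A=L$ has degree $p$ over $K$.

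It follows that $A\otimes_K\bar K\cong\bar K[z]/(z^p)$, so the Hessian at $\bar x$ has corank $1$. In the notation of \eqref{eq:split}, the Tjurina number is $\nu$ if $p\mid\nu$ and $\nu-1$ otherwise. Hence, $\nu\in\{p,p+1\}$.

Let $I:=\fm\otimes_K\bar K$, so that $I=(y_1,\dots,y_{n-1},z^p)$ \'etale locally. Since $x$ is regular, $f$ is part of an $L$-basis of $\fm/\fm^2$. So it is part of a basis of the free $(L\otimes_K\bar K)$-module $I/I^2$, and thus $f\notin\fm_{\bar x}I$. This rules out $\nu=p+1$.
\end{proof}

\section{Vanishing cycles and the upper bound}

In this section, we bound the size of an $A_{p-1}$-singularity on a hypersurface of degree $d$ and deduce Theorem \ref{thm:boundintro}. We use the following facts, where $\ell\neq p$ is a prime.

\begin{itemize}
\item The vanishing cycles of a function on a smooth $n$-fold at an isolated critical point are concentrated in degree $n-1$ and free over the coefficient ring \cite[Corollaire 2.10]{Illusie}. In particular, they have the same dimension over $\bbF_\ell$ and over $\overline{\mathbb{Q}}_\ell$.
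\item If $f_1$ and $f_2$ have isolated critical points, the vanishing cycles of $f_1(x)+f_2(y)$ are the local convolution of those of $f_1$ and $f_2$. This is the Thom--Sebastiani theorem of Deligne and Fu \cite{Fu}.
\item The local Fourier transform $\mathcal{F}^{(0,\infty')}$ turns local convolution into the tensor product. It sends a representation of rank $r$ and Swan conductor $s$ to one of rank $r+s$ and Swan conductor $s$ \cite[Sections 2.4 and 2.7]{Laumon}.
\item Let $Y\subseteq\bbP^n$ be a smooth hypersurface of degree $d$ over an algebraically closed field. Then, $H^{n-1}(Y,\bbF_\ell)$ has dimension $N_n-1$ for even $n$ and $N_n+2$ for odd $n$, and $H^{n-1}(\bbP^n,\bbF_\ell)$ injects into it \cite[Expos\'e XI]{SGA7}.
\end{itemize}

\begin{Lemma}\label{lem:rank}
Let $p\neq 2$ and let $f$ be as in \eqref{eq:split}, with $g$ of order $p$ and $g'\neq 0$. Then, the space of vanishing cycles of $f$ at the origin has dimension $p-1$.
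\end{Lemma}

\begin{proof}
The map $g$ is generically \'etale and has local degree $p$, so its vanishing cycles have rank $p-1$. The vanishing cycles of $y^2$ are tame of rank $1$, and so is their local Fourier transform. Hence, adding a square changes neither $r+s$ nor $s$.
\end{proof}

\begin{Proposition}\label{prop:Ap}
Let $n\geq 2$ and $p\nmid 2d$. If a hypersurface $X=\{F=0\}\subseteq\bbP^n_k$ of degree $d$ has a point $x$ of type $A_{p-1}$, then $p\leq N_n$.
\end{Proposition}

\begin{proof}
If $n=2$, then $x$ is unibranch with $\delta$-invariant $(p-1)/2$. The irreducible component through $x$ has arithmetic genus at most $(d-1)(d-2)/2$, so $p\leq N_2$. From now on, we assume $m:=n-1\geq 2$.

Choose a form $G$ of degree $d$ that defines a smooth hypersurface missing $x$. The family $\{F=tG\}$ over the henselization of $\bbA^1_k$ at $t=0$ has special fibre $X$ and smooth geometric generic fibre $Y$. Let $\ell$ be a prime dividing $d$ and let $\Psi$ be the complex of nearby cycles on $X$ with $\bbF_\ell$-coefficients. We ignore Tate twists and put
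$$
H:=H^m(X,\Psi)=H^m(Y,\bbF_\ell),\qquad V:=\mathcal{H}^m(\Psi)_x .
$$
Near $x$, the family is given by the function $F/G$. Its critical point at $x$ is isolated, since $Y$ is smooth. So $\dim V=p-1$ by Lemma \ref{lem:rank}.

Let $U$ be the punctured henselization of $X$ at $x$. The family is smooth along $U$, hence $\Psi|_U=\bbF_\ell$. The projection $\{z^p+\sum y_i^2=0\}\to\bbA^m$ to the $y$-coordinates is a finite universal homeomorphism. Therefore, $H^i(U,\bbF_\ell)=0$ for $i\neq 0,2m-1$. As $m\geq 2$, the outer terms of the exact sequence
$$
H^{m-1}(U,\bbF_\ell)\to H^m_x(X,\Psi)\to V\to H^m(U,\bbF_\ell)
$$
vanish. The middle map factors through $H$. Thus, $H=H'\oplus H''$, where $H'\cong V$ is the image of $H^m_x(X,\Psi)$ and $H''$ is the kernel of $H\to V$.

\underline{If $n$ is even}, we obtain $p-1\leq\dim H=N_n-1$.

\underline{If $n$ is odd}, let $h\in H^2(X,\bbF_\ell)$ be the hyperplane class and let $\theta\in H$ be the image of $h^{m/2}$. We have $\theta\neq 0$, while $\theta^2=d=0$ in $\bbF_\ell$. Since $h$ vanishes in a neighborhood of $x$, the class $\theta$ lies in $H''$ and its cup product with $H'$ is zero. By Poincar\'e duality on $Y$, some element of $H''$ pairs non-trivially with $\theta$, and it cannot be a multiple of $\theta$. Hence, $\dim H''\geq 2$ and $p-1\leq\dim H-2=N_n$. Finally, $N_n+1=eN_{n-1}$ is composite, so $p\leq N_n$.
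\end{proof}

\begin{Theorem}\label{thm:bound}
Let $n\geq 2$ and $d\geq 3$. If $p$ is bad for $(n,d)$, then $p\leq N_n$.
\end{Theorem}

\begin{proof}
Assume that $p>N_n$ is bad for $(n,d)$, with $n\geq 2$ minimal. By Notation \ref{not:N}, we have $p>d$, $p>N_{n-1}$ and $2p>e^n$. So $p$ is not bad for $(n-1,d)$, by minimality if $n\geq 3$ and by Lemma \ref{lem:isolated} if $n=2$.

Let $X\subseteq\bbP^n_K$ be a hypersurface of degree $d$ with a regular non-smooth point. Separable algebraic extensions preserve regularity, so we may assume that $K$ is separably closed. By Lemmas \ref{lem:isolated} and \ref{lem:Ap}, $X_{\bar K}$ has a point of type $A_{p-1}$. This contradicts Proposition \ref{prop:Ap}.
\end{proof}

\section{On the sharpness of the bound}

Both constructions in this section use the following fact. If the exponent matrix of $r$ monomials in $r$ variables has non-zero determinant in $\bbZ$, then the monomials define an isogeny of $\bbG_m^r$. In particular, they take any prescribed non-zero values at some geometric point.

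\subsection{Twisted Klein hypersurfaces}
If $p\mid N_n$, the hypersurface $X_1$ is invariant under the $\mu_p$-action with weights $(-e)^i$. For $(n,d)=(2,4)$, the curve $X_t$ is obtained by twisting along this action in \cite[Section 2]{MartinStadlmayr}. The same construction works in every dimension.

\begin{Proposition}\label{prop:Klein}
Let $n\geq 2$, $p\mid N_n$ and $t\in K^\times$. The non-smooth locus of $X_t$ is non-empty and contained in the torus $\{x_0\cdots x_n\neq 0\}$. If $t\notin K^p$, then $X_t$ is regular. The total space of the family $(X_t)$ over $\bbG_m$ is smooth.
\end{Proposition}

\begin{proof}
Let $m_0,\dots,m_n$ be the terms of the equation $F$ in \eqref{eq:Klein}, with indices modulo $n+1$. Then, $x_i\partial_iF=em_i+m_{i-1}$. Note that $p\nmid e$, as $N_n\equiv\pm1 \bmod e$. So at a non-smooth point, either all $m_i$ vanish or none does. In the first case, pick $i$ with $x_i\neq 0$. Then, $x_{i+1}=0$ and $\partial_{i+1}F$ is a non-zero multiple of $x_i^e$, which is absurd. So the non-smooth locus lies in the torus.

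In $\bbF_p$, we have $\sum_{j=0}^n(-e)^j=(-1)^nN_n=0$ and hence $(-e)^{n+1}=1$. The exponent matrix of the $m_i$ has determinant $dN_n\neq 0$, so there is a geometric point with $m_i=(-e)^{n-i}$ for all $i$. There, $F$ and all $\partial_iF$ vanish.

If $t\notin K^p$, there is a derivation $D$ of $K$ with $D(t)=1$. Applied to the coefficients, it gives $D(F)=x_0^ex_1$, which does not vanish on the torus. Thus, $F\notin\fm_x^2$ for all points $x$ of the torus, and $X_t$ is regular. The same computation with $D=\partial_t$ proves the last claim.
\end{proof}

\subsection{Polynomials with infinitely many critical values}
We now look for $n$ monomials of degree close to $p^{1/n}$ whose exponent matrix has determinant $p$. Their existence is an instance of Linnik's equidistribution of integer matrices of given determinant. We give a direct construction.

\begin{Lemma}\label{lem:digits}
Fix $j\geq 2$ and a sign. As the integer $v$ tends to infinity, we can write $v=av'\pm c$ with non-negative integers $a\sim v^{1/j}$, $v'\sim v^{(j-1)/j}$ and $c=o(v^{1/j})$.
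\end{Lemma}

\begin{proof}
Put $R:=v^{1/j}$ and fix $0<\delta<1$ and an integer $h\geq 1$. On the interval $[R,(1+\delta)R]$, the $j$-th derivative of $a\mapsto hv/a$ has constant sign and order of magnitude $R^{-1}$. Van der Corput's $j$-th derivative test \cite[Theorem 5.13]{Titchmarsh} gives
$$
\sum_{R<a\leq(1+\delta)R}\exp(2\pi i\,hv/a)\ \ll_{h,j,\delta}\ R^{1-\frac{1}{2^j-2}}+R^{1-\frac{4}{2^j}+\frac{1}{2^j-2}}=o(R).
$$
By Weyl's criterion, the fractional parts of these $v/a$ become equidistributed. So for large $v$, one of them lies in $[0,\delta]$ and another one lies in $[1-\delta,1)$. For either sign, this gives $v=av'\pm c$ with $0\leq c\leq\delta a$. Now, let $\delta$ tend to $0$ sufficiently slowly.
\end{proof}

\begin{Proposition}\label{prop:monomial}
Fix $n\geq 2$. For all large primes $p$, there is a polynomial $f\in\bbF_p[x_1,\dots,x_n]$ of degree at most $(1+o(1))p^{1/n}$ such that every element of $\overline{\bbF}_p^{\,\times}$ is a critical value of $f$.
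\end{Proposition}

\begin{proof}
Put $v_1:=p$. For $i=1,\dots,n-1$, apply Lemma \ref{lem:digits} with $j=n-i+1$ to write $v_i=a_iv_{i+1}+(-1)^{n-i}c_i$. Put $c_n:=v_n$. Then, the $a_i$ and $c_n$ are asymptotic to $p^{1/n}$, while $c_i=o(p^{1/n})$ for $i<n$. Hence, the monomials
$$
m_i:=x_i^{a_i}x_{i+1}\quad(1\leq i<n),\qquad m_n:=x_1^{c_1}\cdots x_n^{c_n}
$$
have degree $(1+o(1))p^{1/n}$. Let $M_1,\dots,M_n$ be their exponent vectors. Expansion along the last one gives
$$
\det(M_1,\dots,M_n)=\sum_{i=1}^n(-1)^{n-i}c_i\,a_1\cdots a_{i-1}=p.
$$
So there is a non-trivial relation $\sum\kappa_iM_i=0$ over $\bbF_p$.

We claim that $\sum\kappa_i\neq 0$. Otherwise, the vectors $M_i-M_1$ with $i\geq 2$ are dependent modulo $p$, so their maximal minors are divisible by $p$. These minors have size $O(p^{(n-1)/n})$, hence they vanish for large $p$. This contradicts the linear independence of the $M_i$ over $\mathbb{Q}$.

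Let $f:=\sum\kappa_im_i$. For every $s\neq 0$, there is a point of the torus with $m_1=\dots=m_n=s$. At this point, $(x_1\partial_1f,\dots,x_n\partial_nf)=s\sum\kappa_iM_i=0$ and $f=s\sum\kappa_i$.
\end{proof}

\begin{Corollary}\label{cor:allprimes}
Fix $n\geq 2$ and $\varepsilon>0$. For all large $d$, every prime $p\leq(1-\varepsilon)d^n$ is bad for $(n,d)$. In particular, this holds for every prime $p\leq(1-\varepsilon)N_n$.
\end{Corollary}

\begin{proof}
If $p\leq d$, take $f=x_1^p$. Otherwise, $p$ is large, and the polynomial $f$ of Proposition \ref{prop:monomial} has degree at most $d$. In both cases, the generic fibre $\{f=t\}\subseteq\bbA^n_{\bbF_p(t)}$ is regular and not smooth. It remains to homogenize $f-t$ in degree $d$.
\end{proof}

\section{Regular non-smooth hypersurfaces in the extremal characteristic}

In this section, we prove Theorem \ref{thm:uniqueintro}. We assume that $n\geq 2$, $d\geq 5$ and $p=N_n$, that $K$ is separably closed, and that $X=\{F=0\}\subseteq\bbP^n_K$ is regular and non-smooth of degree $d$. We put $k:=\bar K$.

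For odd $n$, the number $e-1$ is a non-trivial proper divisor of $N_n$, so $n$ is even. We have $p>d$, $p>N_{n-1}$ and $2p>e^n$. Hence, Theorem \ref{thm:bound} and Lemmas \ref{lem:isolated} and \ref{lem:Ap} show that $X_k$ has exactly one singular point $x$. It is of type $A_{p-1}$, and the singular scheme $Z$ of $X_k$ has length $p$.

We proceed in three steps. First, we find a quadratic syzygy among the partial derivatives $F_i:=\partial_iF$. Then, we improve it to a linear one, that is, to a vector field on $X$. Finally, we diagonalize this vector field and read off the equation of $X$.

\subsection{A quadratic syzygy}
Let $S:=k[x_0,\dots,x_n]$, $J:=(F_0,\dots,F_n)$ and $Q:=S/J$. A \emph{syzygy of degree $r$} is a vector field $\xi=\sum a_i\partial_i$ with $a_i\in S_r$ and $\xi(F)=0$. Let $E=\bigoplus E_r$ be the module of syzygies modulo the submodule generated by the $F_j\partial_i-F_i\partial_j$.

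In general coordinates, $F_1,\dots,F_n$ is a regular sequence. Thus, $C:=S/(F_1,\dots,F_n)$ is Cohen--Macaulay of dimension $1$, and $E$ and $Q$ are the kernel and cokernel of multiplication by $F_0$ on $C$. Comparing Hilbert series, we get
\begin{equation}\label{eq:Hilbert}
\dim Q_j-\dim E_{j-e}=r_j,\qquad\text{where }\ \sum_jr_jT^j=(1+T+\dots+T^{e-1})^{n+1}.
\end{equation}
For $j\geq n(e-1)$, the space $C_j$ has dimension $e^n$ and equals $H^0(\Proj C,\mathcal{O}(j))$. So it surjects onto $H^0(Z,\mathcal{O}_Z(j))$, and
\begin{equation}\label{eq:stable}
\dim Q_j\geq p\qquad\text{for }j\geq n(e-1).
\end{equation}

The divergence of $b(F_j\partial_i-F_i\partial_j)$ is $F_j\partial_ib-F_i\partial_jb\in J$. Hence, $\xi\mapsto\sum\partial_ia_i$ induces linear maps $\Div\colon E_{j+1}\to Q_j$. Over the complex numbers, these are the first differentials in Dimca's spectral sequence for the Milnor fibre \cite{Dimca}.

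\begin{Lemma}\label{lem:div}
For every $j$, the kernel of $\Div\colon E_{j+1}\to Q_j$ has dimension at most $1$.
\end{Lemma}

\begin{proof}
We may assume $x_0\neq 0$ at $x$. Let $B:=\widehat{\mathcal{O}}_{\bbP^n,x}[x_0^{\pm1}]$, which is a flat graded $S$-algebra. Since $E\subseteq C$ is killed by $J$, its only associated prime is the ideal of $x$. So $E$ injects into $E\otimes_SB$.

In $B$, we can write $F=x_0^d\,u\cdot(z^p+\sum y_i^2)$ with a unit $u$ of degree $0$. With $s:=x_0u^{1/d}$, this becomes
$$
F=s^d\,\Big(z^p+\sum y_i^2\Big),\qquad B=k[[z,y_1,\dots,y_{n-1}]][s^{\pm1}].
$$
In these coordinates, $\partial_zF=0$, and the remaining partial derivatives form a regular sequence generating $JB=(z^p,y_1,\dots,y_{n-1})$. Therefore, $E\otimes_SB$ is free over $B/JB$ with basis $\partial_z$. An element of $E_{j+1}$ has the form $s^ja(z)\partial_z$ for a unique $a\in k[z]/(z^p)$.

We have $dx_0\wedge\dots\wedge dx_n=w\,s^n\,ds\wedge dz\wedge dy_1\wedge\dots\wedge dy_{n-1}$ for a unit $w=w(z,y)$. So the divergence of $s^ja\,\partial_z$ is $s^jw^{-1}\partial_z(wa)$. It lies in $JB$ if and only if $w(z,0)\,a(z)$ is constant in $k[z]/(z^p)$.
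\end{proof}

\begin{Proposition}\label{prop:quadratic}
There is a non-zero syzygy of degree $2$.
\end{Proposition}

\begin{proof}
At a $d$-th root of unity $\zeta\neq 1$ in $\mathbb{C}$, the polynomial in \eqref{eq:Hilbert} takes the value $(-\zeta^{-1})^{n+1}=-\zeta^{-n-1}$. Thus,
$$
\sum_{j\equiv1\bmod d}r_j=\frac1d\Big(e^{n+1}-\sum_{\zeta\neq1}\zeta^{-n-2}\Big)\leq\frac{e^{n+1}+1}{d}=p.
$$
Assume $E_2=0$. Then, $\dim Q_{1+d}=r_{1+d}$ by \eqref{eq:Hilbert}. For every $j$, Lemma \ref{lem:div} and \eqref{eq:Hilbert} give
$$
\dim Q_{j+d}=r_{j+d}+\dim E_{j+1}\leq r_{j+d}+\dim Q_j+1 .
$$
We apply this for $j=1+d,\dots,1+(n-1)d$. Using \eqref{eq:stable} and $r_1=n+1$, we obtain
$$
p\leq\dim Q_{1+nd}\leq\sum_{i=1}^nr_{1+id}+(n-1)\leq p-r_1+(n-1)=p-2,
$$
which is absurd.
\end{proof}

\subsection{A linear syzygy}
The next argument is the case of quadratic syzygies of an inequality that du Plessis and Wall \cite{dPW} proved over $\mathbb{C}$. We give a proof that is valid in characteristic $p$.

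\begin{Proposition}\label{prop:linear}
There is a non-zero syzygy of degree $1$ with coefficients in $K$.
\end{Proposition}

\begin{proof}
By linear algebra, it suffices to find one over $k$. Assume that there is none, and let $a=(a_0,\dots,a_n)$ be a non-zero syzygy of degree $2$. Then, the $a_i$ have no common factor.

Let $U\subseteq k^{n+1}$ be a general subspace of codimension $2$, and choose coordinates in which $U$ is spanned by $\partial_2,\dots,\partial_n$. Then, $a_0$ and $a_1$ are coprime, and $\Gamma:=\{F_2=\dots=F_n=0\}$ is a complete intersection curve of degree $e^{n-1}$. We claim that
$$
W:=\Gamma\cap\{a_0=a_1=0\}
$$
is finite. Indeed, a point $P$ lies on $W$ if and only if $a(P)\in U\subseteq\ker dF(P)$. Let $P\neq x$. If $a(P)\neq 0$, these $U$ form a $\bbP^{n-2}$. If $a(P)=0$, they form a $\bbP^{n-1}$, and such $P$ form a set of dimension at most $n-2$. So the pairs $(P,U)$ with $P\neq x$ form a set of dimension at most $2n-2$. This is the dimension of the Grassmannian, and the claim follows.

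The complete intersection $\{a_0=a_1=0\}$ has degree $4$. Since $W$ is finite, $n-2$ general linear combinations of $F_2,\dots,F_n$ cut it in a finite scheme containing $W$. Hence, $\length W\leq4e^{n-2}$.

After a general change of the basis $\partial_0,\partial_1$ of $k^{n+1}/U$, both $F_1$ and $a_0$ are non-zero divisors on $\Gamma$. On $\Gamma$, we have $a_0F_0=-a_1F_1$, and so there is an equality of ideal sheaves $a_0\cdot(F_0,F_1)=F_1\cdot(a_0,a_1)$. Taking colengths, we get
$$
2e^{n-1}+\length Z=e^n+\length W.
$$
As $e\geq 4$, this yields $p\leq e^n-2e^{n-1}+4e^{n-2}\leq e^n-e^{n-1}$. But $p=e^n-e^{n-1}+N_{n-2}$ and $N_{n-2}\geq 1$, a contradiction.
\end{proof}

\subsection{The equation}
A regular $K$-rational point of $X$ is smooth. Applying this to the coordinate points, we see that in every coordinate system over $K$,
\begin{equation}\label{eq:monomials}
\text{for each $i$, some monomial $x_i^ex_j$ occurs in $F$,}
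\end{equation}
where $j=i$ is allowed.

\begin{Lemma}\label{lem:nilpotent}
No non-zero nilpotent linear vector field $\xi$ over $K$ satisfies $\xi(F)=0$.
\end{Lemma}

\begin{proof}
Assume that $\xi$ is such a vector field. A Jordan basis gives coordinates with integer weights and an $\mathfrak{sl}_2$-triple, in which $\xi$ raises weights by $2$ and another element $\eta$ lowers them by $2$. The extreme weights of the coordinates are $\pm m$ for some $1\leq m\leq n$. The weights on forms of degree $d$ lie in $[-md,md]$. Since $e\geq 4$, we have $md\leq nd<e^{n-1}(e-1)<p$.

Let $v$ be a component of $F$ of weight $-\lambda$, where $0<\lambda\leq md$. Then, $\xi v=0$, and hence
$$
\xi^j\eta^jv=(-1)^j\,j!\,\lambda(\lambda+1)\cdots(\lambda+j-1)\,v .
$$
Take $j$ minimal with $\lambda+2j>md$, so that $\eta^jv=0$. As $j\leq\lambda+j-1\leq md<p$, we get $v=0$. So all monomials of $F$ have non-negative weight. But if $x_i$ has weight $-m$, then every $x_i^ex_j$ has negative weight. This contradicts \eqref{eq:monomials}.
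\end{proof}

The analysis of the weights in the final step follows \cite{GL}.

\begin{Theorem}\label{thm:unique}
Let $n\geq 2$, $d\geq 5$ and $p=N_n$, and let $K$ be separably closed. A hypersurface of degree $d$ in $\bbP^n_K$ is regular and not smooth if and only if it is projectively equivalent to $X_t$ for some $t\in K\setminus K^p$.
\end{Theorem}

\begin{proof}
One direction is Proposition \ref{prop:Klein}. For the other, let $\xi$ be as in Proposition \ref{prop:linear}. For large $j$, the linear vector field $\xi^{p^j}$ is diagonalizable over $K$ and kills $F$. It is non-zero by Lemma \ref{lem:nilpotent}. So we may assume $\xi=\sum w_ix_i\partial_i$ with $w_0=1$. Every monomial of $F$ then has weight $0\in K$.

By \eqref{eq:monomials}, the set of weights is stable under multiplication by $-e$. For $j\geq 1$, we have $(-e)^j-1=\pm dN_{j-1}$, so $-e$ has order exactly $n+1$ in $\bbF_p^\times$. Hence, after renumbering, $w_i=(-e)^i$ for all $i$, and each $x_i^ex_{i+1}$ occurs in $F$. Here, indices are taken modulo $n+1$.

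We claim that no other monomial occurs. The exponent vectors $u_i$ of the $x_i^ex_{i+1}$ span a sublattice of index $dp$ in $\bbZ^{n+1}$. It is contained in the kernel of the surjection $\bbZ^{n+1}\to\bbZ/d\times\bbZ/p$ given by degree and weight, so it equals this kernel. Thus, the exponent vector of a monomial of $F$ is $b=\sum\lambda_iu_i$, where
$$
\lambda_i\in\bbZ,\qquad\sum\lambda_i=1,\qquad 0\leq b_i=e\lambda_i+\lambda_{i-1}\leq d .
$$
Assume that some $\lambda_i$ is negative. Then, the largest coefficient $\lambda_j$ is at least $e$. From $b_{j-1}\geq 0$, we get $\lambda_{j-1}\geq-\lambda_j/e$. So $b_j\geq\lambda_j(e-1/e)\geq e^2-1>d$, a contradiction. Therefore, $b$ is one of the $u_i$, as claimed.

Rescaling $x_2,\dots,x_n,x_0$ in this order, we obtain $X=X_t$ for some $t\in K^\times$. If we first rescale $x_1$ by $c\in K^\times$, then $t$ is multiplied by $c^{dp}$. Every element of $K$ is a $d$-th power. So if $t\in K^p$, then $X\cong X_1$ is defined over the perfect field $\bbF_p$, and its regularity implies smoothness. Hence, $t\notin K^p$.
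\end{proof}

\section*{Appendix: Table of bounds}

\begin{table}[h!]
\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$\\ \hline\hline
$d=3$ & \textbf{3} & \textbf{5} & \textbf{11} & 21 & \textbf{43}\\ \hline
$d=4$ & \textbf{7} & 20 & \textbf{61} & 182 & \textbf{547}\\ \hline
$d=5$ & \textbf{13} & 51 & 205 & 819 & 3277\\ \hline
$d=6$ & 21 & 104 & \textbf{521} & 2604 & 13021\\ \hline
$d=7$ & \textbf{31} & 185 & 1111 & 6665 & 39991\\ \hline
\end{tabular}
\medskip
\caption{The bound $N(n,d)$. The entries in bold are prime, so each of them is the largest bad prime for $(n,d)$.}
\label{table}
\end{table}

\end{document}
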